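\documentclass[10pt,twoside]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{mathptmx}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{cor}[thm]{{\sc Corollary}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{{\sc Remark}}

\newcommand{\Deform}{\operatorname{Def}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dbar}{\bar{\partial}}

\title{Deformations of Lagrangian fibrations via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an irreducible symplectic manifold with a Lagrangian fibration,
and $L$ the pull back of an ample line bundle on the base. Matsushita proved
that all direct images of the universal deformation of $L$ are locally free,
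so that the fibration deforms together with $L$. We give a short proof from
classical Hodge theory and Grauert's theorems. The obstruction to extending a
section is represented by a logarithmic form, and Stokes' theorem shows that
its residue is zero.
\end{abstract}

\maketitle

\section{Introduction}

An {\em irreducible symplectic manifold\/} is a simply connected compact
K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of one
symplectic form. By a {\em Lagrangian fibration\/} of $X$ we mean a surjective
morphism with connected fibres whose general fibre is a Lagrangian
submanifold. In dimension two these are the elliptic fibrations of $K3$
surfaces, which by Kodaira persist along a hypersurface of the Kuranishi
space. Matsushita \cite{matsushita} extended this to all dimensions, and the
purpose of this note is to give an elementary proof of his theorem. The
hypersurface in question is provided by the following result of Beauville
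\cite[Th\'eor\`eme 5 and Corollaire 1]{beauville}.

\begin{thm}\label{local_torelli}
Let $\cX \to \Deform(X)$ be the Kuranishi family of an irreducible symplectic
manifold $X$, with reference point $o$, and let $L$ be a line bundle on $X$
with $c_1(L) \ne 0$. The points whose period is orthogonal to $c_1(L)$ for the
Beauville--Bogomolov--Fujiki form $q_X$ make up a smooth hypersurface $H$
through $o$. The bundle $L$ extends to a line bundle $\cL$ on
$\cX_H := \cX \times_{\Deform(X)} H$, and $(\cX_H, \cL)$ is the local universal
deformation of $(X,L)$.
\end{thm}

We write $\pi : \cX_H \to H$ for the projection. A subscript $t$ denotes
restriction to the fibre over $t$. Here is the statement to be proved.

\begin{thm}[{\cite[Theorem 1.2]{matsushita}}]\label{main}
Let $f : X \to B$ be a Lagrangian fibration of an irreducible symplectic
manifold over a projective variety, and $L = f^*A$ with $A$ ample. Take $H$
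and $\cL$ from Theorem \ref{local_torelli}. Then, over a neighbourhood of $o$
in $H$, every sheaf $R^i\pi_*\cL$ is locally free, and its fibre at $t$ is
$H^i(\cX_t, \cL_t)$.
\end{thm}

\begin{cor}[{\cite[Corollary 1.3]{matsushita}}]\label{fibration}
Suppose in addition that $B$ is normal and $A$ is very ample. Over a
neighbourhood $U$ of $o$ in $H$, the bundle $\cL$ is $\pi$-free and defines a
$U$-morphism
\[
 f_U : \pi^{-1}(U) \to \mathbb{P}(\pi_*\cL)|_U .
\]
Over $o$ this morphism is $f$, and over each $t \in U$ it is a Lagrangian
fibration of $\cX_t$ onto its image.
\end{cor}

The idea is as follows. Take a section $s$ of a globally generated power of
$L$, with smooth zero divisor $D$, and try to extend it over a disk. By the
Bochner formula, the first nonzero obstruction is given by a logarithmic form,
with some residue $\eta$ on $D$. A $C^\infty$ extension of $s$ still cuts out
real submanifolds $D_t \subset \cX_t$ diffeomorphic to $D$. Restrict the
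holomorphic volume form of $\cX_t$ to $D_t$ and integrate it against
$\bar{\eta}$. The result is zero by Stokes' theorem, while its leading term in
$t$ is a nonzero multiple of $\|\eta\|^2$. So $\eta = 0$, and it follows that
$s$ extends. A cyclic cover then deals with $L$ itself and with all $i$.

\begin{remark}
A special case of Corollary \ref{fibration} in dimension four is due to
Hassett and Tschinkel \cite{hassett}. The proof in \cite{matsushita} deforms a
Lagrangian torus by Voisin's theorem \cite{voisin} and rebuilds a fibration on
the very general $\cX_t$. It needs Huybrechts' results on projectivity and on
the K\"ahler cone, Campana's quotient, flattening, and Nakayama's theorems on
semi-ampleness and on direct images. None of these is used below. The only
properties of the data that enter our proof of Theorem \ref{main} are that $X$
is compact K\"ahler with $K_X \cong \cO_X$ and $H^1(X,\cO_X) = 0$, that $L$ is
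semi-ample, and that $H$ is smooth.
\end{remark}

\begin{remark}
The closest earlier argument is that of Bakker, DeVleming, Filipazzi, Laza,
Li, Svaldi, Wang and Zhao \cite[Section 2]{bakker}. They also deform a smooth
member of a free linear system on a manifold with trivial canonical bundle,
using the $T^1$-lifting argument of Ran \cite[Theorem 2.1]{ran} and the global
invariant cycle theorem. That argument assumes $H^2(X,\cO_X) = 0$, and for
Lagrangian fibrations they quote Theorem \ref{main}. Proposition
\ref{extension} below covers both cases and needs neither tool. We also make
no use of the recently announced theorem that the base is a projective space
\cite{openai}, or of the SYZ conjecture, whose proof in \cite{engel} depends
on Theorem \ref{main} through \cite{soldatenkov}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The Bochner computation in Proposition
\ref{logarithmic} is the one behind Enoki's injectivity theorem \cite{enoki}
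and the hard Lefschetz theorem for semi-positive line bundles
\cite{takegoshi,dps}. Obstructions are written in the form
$\dbar S = t^k\lambda$ as in Cao and P\u{a}un \cite{cao}, and the appeal to
Krull's theorem is standard; see for instance \cite[Section 4]{hu}. The
principle that ambient cohomology constrains the obstructions of a submanifold
appears in \cite{bloch,ran,voisin,clemens}. The use of cyclic covers follows
Levine \cite{levine} and Esnault and Viehweg \cite{esnault}. What we add is
the pairing of the volume form with the residue of the harmonic obstruction,
in Lemmas \ref{stokes} and \ref{leading}.
\end{remark}

\section{Proof of Theorem}

Besides Hodge theory on compact K\"ahler manifolds and the theorems of Bertini
and Ehresmann, we use two textbook facts. Let $p : \cY \to T$ be a proper
submersion of complex manifolds and $\cM$ a line bundle on $\cY$.
\begin{enumerate}
\item[(G)] The sheaves $R^ip_*\cM$ are coherent, and the sets
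 $\{t \in T ;\ h^i(\cY_t,\cM_t) \ge c\}$ are closed and analytic. If
 $h^i(\cY_t,\cM_t)$ is constant, then $R^ip_*\cM$ is locally free with fibres
 $H^i(\cY_t,\cM_t)$. These are Grauert's theorems \cite[Chapter III]{banica}.
\item[(K)] If one fibre of $p$ is K\"ahler, then the nearby fibres are
 K\"ahler and have the same Hodge numbers \cite[Section 9.3]{voisin_book}.
\end{enumerate}

We call a holomorphic section $s$ of a line bundle {\em transverse\/} if $ds$
vanishes at no point of the zero set of $s$. The theorem will follow from two
Propositions. The first concerns a single manifold.

\begin{prop}\label{logarithmic}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $N$, let $M$ be a
globally generated line bundle, and let $s$ be a transverse section of $M$
with zero set $D$. Every class in $H^1(X, K_X \otimes M)$ has a Dolbeault
representative $\omega \wedge w$, where
$w \in H^0(X, \Omega_X^{N-1} \otimes M)$ and $ds \wedge w = 0$ at each point
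of $D$.
\end{prop}

\begin{proof}
Choose sections $s_1, \dots, s_r$ which, together with $s$, generate $M$. Give
$M$ the metric with local weight $\log(|s|^2 + g)$, where $g = \sum |s_j|^2$.
Its curvature form $\theta = \sqrt{-1}\,\partial\dbar \log(|s|^2 + g)$ is
semi-positive. At a point of $D$ we have $g > 0$ and
\begin{equation}\label{curvature}
 \theta = \frac{\sqrt{-1}\, ds \wedge d\bar{s}}{g}
        + \sqrt{-1}\,\partial\dbar \log g ,
\end{equation}
and both terms are semi-positive.

Let $u$ be the harmonic $M$-valued $(N,1)$-form in the given class. Put
$w = \Lambda u$, where $\Lambda$ is the adjoint of $\omega \wedge \cdot\,$.
Since $u$ has type $(N,1)$, we have $u = \omega \wedge w$. Let $\nabla$ be the
$(1,0)$-part of the Chern connection. We recall the K\"ahler identity and the
Bochner--Kodaira--Nakano identity \cite[Chapter VII, \S 1]{demailly}:
\[
 \nabla^* = \sqrt{-1}\,[\Lambda, \dbar], \qquad
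 \Delta_{\dbar} = \Delta_{\nabla} + [\theta, \Lambda].
\]
The first gives $\nabla^* u = -\sqrt{-1}\,\dbar w$. As $\nabla u$ and
$\theta \wedge u$ vanish for degree reasons, the second gives
\[
 0 = \|\dbar w\|^2
   + \int_X \langle \theta \wedge w, \omega \wedge w \rangle \, dV .
\]
At any point, write $\theta = \sum \sqrt{-1}\, \xi_j \wedge \bar{\xi}_j$ with
$(1,0)$-covectors $\xi_j$. The integrand is then $\sum |\xi_j \wedge w|^2$, as
one checks for each summand in a unitary coframe whose first member is
proportional to $\xi_j$. Hence $\dbar w = 0$, and $\xi_j \wedge w = 0$ for
every such expression of $\theta$. At a point of $D$, formula
(\ref{curvature}) allows us to take $\xi_1 = ds/\sqrt{g}$.
\end{proof}

\begin{prop}\label{extension}
Let $p : \cX_\Delta \to \Delta$ be a proper holomorphic submersion over a
disk, with trivial relative canonical bundle. Assume that $X = p^{-1}(0)$ is a
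K\"ahler manifold of dimension $N \ge 2$ with $H^1(X,\cO_X) = 0$. Let $\cM$ be
a line bundle on $\cX_\Delta$ such that $M = \cM|_X$ is globally generated.
Then every section of $M$ extends to a section of $\cM$ over a smaller disk.
\end{prop}

\begin{proof}
Let $t$ be the coordinate of $\Delta$, which we shrink when necessary. Fix a
K\"ahler form $\omega$ on $X$ and a nowhere vanishing relative holomorphic
$N$-form $\nu$. The stalk $E = (R^1p_*\cM)_0$ is a finite
$\mathbb{C}\{t\}$-module by (G), and multiplication by $t$ on $\cM$ yields the
exact sequence
\begin{equation}\label{sequence}
 (p_*\cM)_0 \longrightarrow H^0(X,M) \stackrel{\delta}{\longrightarrow} E
 \stackrel{t}{\longrightarrow} E \longrightarrow H^1(X,M).
\end{equation}
We must show that $\delta = 0$. Transverse sections span $H^0(X,M)$ by
Bertini's theorem, so suppose that $\delta(s) \ne 0$ for a transverse section
$s$, with zero set $D$. Since $\bigcap_k t^kE = 0$ by Krull's theorem, we can
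write
\[
 \delta(s) = t^{k-1}e, \qquad k \ge 1, \quad e \in E \setminus tE .
\]
Represent $e$ by a $\dbar$-closed $\cM$-valued $(0,1)$-form $\lambda$ on
$\cX_\Delta$. Smooth sections of $M$ extend to smooth sections of $\cM$. So,
after adding a $\dbar$-exact form to $\lambda$, we may assume that
\begin{equation}\label{harmonic}
 \lambda|_X \wedge \nu_0 = \omega \wedge w
\end{equation}
with $w$ as in Proposition \ref{logarithmic}.

Near a point of $D$, trivialize $\cM$ and choose coordinates
$(t, z_1, \dots, z_N)$ such that $s = z_1$ on $X$. Put
$dz' = dz_2 \wedge \dots \wedge dz_N$. Because $ds \wedge w$ vanishes along
$D$, the meromorphic $(N-1)$-form $\varphi = w/s$ on $X$ is logarithmic:
\[
 \varphi = \frac{dz_1}{z_1} \wedge \alpha + b\, dz' ,
\]
where $b$ is a holomorphic function and $\alpha$ is a holomorphic $(N-2)$-form
not involving $dz_1$. The restrictions $\alpha|_D$ glue to the residue
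$\eta \in H^0(D, \Omega_D^{N-2})$ of $\varphi$. The form $\eta$ is closed,
since $D$ is compact and K\"ahler. We show that $\eta = 0$ by means of two
Lemmas.

\begin{lem}\label{stokes}
For every closed $N$-form $\gamma$ on $X$, we have
$\int_D \gamma \wedge \bar{\eta} = 0$.
\end{lem}

\begin{proof}
By conjugation it suffices to prove that $\int_D \gamma \wedge \eta = 0$ for
all closed $\gamma$. This integral depends only on the class of $\gamma$. By
the Hodge decomposition we may take $\gamma$ of pure type, and only the type
$(1,N-1)$ can contribute. On $X \setminus D$ the form $d\varphi$ has type
$(N,0)$, so $d(\gamma \wedge \varphi) = \pm\gamma \wedge d\varphi = 0$. By
Stokes' theorem, the integral of $\gamma \wedge \varphi$ over the boundary of
the tube $\{|s| \le \varepsilon\}$ is zero. As $\varepsilon \to 0$, this
integral tends to $\pm 2\pi\sqrt{-1} \int_D \gamma \wedge \eta$.
\end{proof}

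Next we move $D$ into the nearby fibres. Gluing local holomorphic extensions
of $s$ by a partition of unity, we get a smooth section $S'$ of $\cM$ which is
locally a holomorphic section plus $t$ times a smooth one. Thus
$\dbar S' = t\lambda'$ for a smooth form $\lambda'$, and $\lambda'$ represents
$\delta(s)$. It follows that $\lambda' = t^{k-1}\lambda + \dbar v$ for a
smooth section $v$. The section $S = S' - tv$ satisfies
\begin{equation}\label{almost}
 S|_X = s, \qquad \dbar S = t^k \lambda .
\end{equation}
As $s$ is transverse, the zero set of $S$ is a real submanifold which is
proper and submersive over a small disk. By Ehresmann's theorem there is a
smooth family of embeddings $\iota_t : D \to \cX_t$ such that $\iota_0$ is the
inclusion and $S$ vanishes on $\iota_t(D)$.

\begin{lem}\label{leading}
As $t \to 0$, the forms $t^{-k}\iota_t^*\nu_t$ converge uniformly to
$\omega|_D \wedge \eta$.
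\end{lem}

\begin{proof}
Since $D$ is compact, we may work in the coordinates above. Write
$\nu = a\, dz_1 \wedge dz'$ and $S_1 = \partial S/\partial z_1$. The function
$S_1$ equals $1$ on $X$, and for small $t$ we have
$\nu_t = (a/S_1)\, \partial S \wedge dz'$ on $\cX_t$. From $\iota_t^* dS = 0$
and (\ref{almost}) we get $\iota_t^* \partial S = -t^k \iota_t^*\lambda$.
Therefore
\[
 t^{-k}\iota_t^*\nu_t
 = \iota_t^*\Bigl(-\frac{a}{S_1}\,\lambda \wedge dz'\Bigr)
 \longrightarrow (-a\,\lambda \wedge dz')|_D .
\]
At points of $D$ we have $w = dz_1 \wedge \alpha$, so (\ref{harmonic}) reads
\[
 dz_1 \wedge (-a\,\lambda|_X \wedge dz') = dz_1 \wedge \omega \wedge \alpha .
\]
Hence, at these points, $-a\,\lambda|_X \wedge dz'$ and $\omega \wedge \alpha$
differ by a multiple of $dz_1$, and they have the same restriction to $D$.
\end{proof}

We now finish the proof of Proposition \ref{extension}. A smooth
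trivialization of $p$ turns $\nu_t$ into a closed $N$-form on $X$, and
$\iota_t$ into a map $D \to X$ homotopic to the inclusion. Lemma \ref{stokes}
therefore gives
\[
 \int_D \iota_t^*\nu_t \wedge \bar{\eta} = 0
\]
for all small $t$. Divide by $t^k$ and let $t \to 0$. By Lemma \ref{leading},
\[
 \int_D \omega \wedge \eta \wedge \bar{\eta} = 0 .
\]
Since $\eta$ has type $(N-2,0)$ and $\dim D = N-1$, the left side is a nonzero
constant times $\|\eta\|^2$. Thus $\eta = 0$, which means that $\varphi$ is
holomorphic on $X$. The smooth $\dbar$-closed form $\omega \wedge \varphi$ is
then $\dbar$-exact, because $H^1(X,K_X) \cong H^1(X,\cO_X) = 0$. So
$\lambda|_X \wedge \nu_0 = s\, \omega \wedge \varphi$ is $\dbar$-exact too,
and $e$ maps to zero in $H^1(X,M)$. By (\ref{sequence}) we get $e \in tE$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N = \dim X$. We take for $H$ a ball centred at $o$, and shrink it when
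necessary. The bundle $K_X$ is trivial because $X$ is symplectic, and
$H^1(X,\cO_X) = 0$ because $X$ is K\"ahler and simply connected. By (K) and
(G), a holomorphic volume form of $X$ extends to a relative $N$-form. This
form has no zero near $X$, so the relative canonical bundle of $\pi$ is
trivial.

Fix $m \ge 2$ such that $L^{\otimes m}$ is globally generated, and consider
the analytic set
\[
 Z = \{ t \in H ;\ h^0(\cX_t, \cL_t^{\otimes m}) \ge h^0(X, L^{\otimes m}) \}.
\]
Let $\Delta$ be the intersection of $H$ with a complex line through $o$. By
Proposition \ref{extension}, a basis of $H^0(X, L^{\otimes m})$ extends over a
neighbourhood of $o$ in $\Delta$, and it stays linearly independent on nearby
fibres. So $Z$ contains a nonempty open subset of $\Delta$, hence all of
$\Delta$. Thus $Z = H$. By upper semicontinuity,
$h^0(\cX_t, \cL_t^{\otimes m})$ is constant near $o$. By (G), a transverse
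section of $L^{\otimes m}$ now extends to a holomorphic section $\tau$ of
$\cL^{\otimes m}$.

In the total space of $\cL$, let $\cY$ be the cyclic cover of $\cX_H$ defined
by $y^m = \tau$. It is proper over $H$. Since $\tau|_X$ is transverse,
$\cY \to H$ is a submersion of manifolds near $\cY_o$, and so everywhere after
shrinking $H$. The fibre $\cY_o$ is K\"ahler, being a submanifold of the
projective bundle $\mathbb{P}(\cO_X \oplus L)$. The direct image of
$\cO_{\cY_t}$ under the finite map $\cY_t \to \cX_t$ is
$\bigoplus_{j=0}^{m-1} \cL_t^{\otimes (-j)}$. Hence, for every $i$,
\[
 h^{N-i}(\cY_t, \cO_{\cY_t})
 = \sum_{j=0}^{m-1} h^{N-i}(\cX_t, \cL_t^{\otimes (-j)})
 = \sum_{j=0}^{m-1} h^{i}(\cX_t, \cL_t^{\otimes j}),
\]
where the second equality is Serre duality. Near $o$ the left side is constant
by (K), and no term on the right exceeds its value at $o$, by (G). So every
term is constant near $o$. In particular $h^i(\cX_t, \cL_t)$ is constant, and
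(G) gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fibration}]
As $B$ is normal, $f_*\cO_X = \cO_B$, and so
$H^0(X, L^{\otimes k}) = H^0(B, A^{\otimes k})$ for all $k$. By Theorem
\ref{main}, a basis of $H^0(X,L)$ extends to a frame of $\pi_*\cL$ near $o$.
These sections generate $\cL$ along $X$, hence over a neighbourhood $U$ of
$o$. They define $f_U : \pi^{-1}(U) \to \mathbb{P}^r \times U$, which equals
$f$ over $o$.

We check that the fibres of $f_U$ are connected. Put
$\mathcal{F} = (f_U)_*\cO$ and take $k$ large. By the relative form of Serre's
theorem \cite[Chapter IV]{banica}, $\mathcal{F}(k)$ is generated along
$\mathbb{P}^r \times \{o\}$ by $(\pi_*\cL^{\otimes k})_o$. The monomials of
degree $k$ span $H^0(B, A^{\otimes k})$. By Theorem \ref{main} for
$L^{\otimes k}$ and Nakayama's lemma, they generate
$(\pi_*\cL^{\otimes k})_o$. Thus $\cO_{\mathbb{P}^r \times U} \to \mathcal{F}$
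is surjective after shrinking $U$. The nonzero stalks of $\mathcal{F}$ are
then local rings, so the fibres are connected.

The Lagrangian property follows from the computation used in
\cite[Lemma 2.2]{matsushita}, which we repeat. Let $\dim X = 2n$ and
$\ell = c_1(\cL_t)$. Let $\kappa$ be a K\"ahler form and $\sigma$ a symplectic
form on $\cX_t$. The relations $\ell^n \ne 0$ and $\ell^{n+1} = 0$ hold at
$o$, hence at $t$. So the image of $\cX_t$ has dimension $n$, and $\ell^n$ is
a positive multiple of the class of a general fibre $F$. If $n = 1$, then $F$
is a curve and is Lagrangian. Let $n \ge 2$. Fujiki's relation
\cite[Theorem 4.7]{fujiki} says that $\int \beta^{2n} = c\, q_X(\beta)^n$ for
all $\beta \in H^2(\cX_t,\mathbb{C}) = H^2(X,\mathbb{C})$, with a constant
$c > 0$. In particular $q_X(\ell) = 0$. Apply the relation to
$\beta = \sigma + \bar{\sigma} + x\ell + y\kappa$. Since $\ell$ is orthogonal
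to $\sigma + \bar{\sigma}$, the variable $x$ occurs in $q_X(\beta)$ only
through $xy$. The coefficient of $x^n y^{n-2}$ therefore vanishes, that is,
$\int_F \sigma \wedge \bar{\sigma} \wedge \kappa^{n-2} = 0$. Hence
$\sigma|_F = 0$.
\end{proof}

\end{document}
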